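\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\a{\alpha}
\def\l{\lambda}
\def\p{\partial}
\def\vp{\varphi}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\sn}{sn}
\numberwithin{equation}{section}

\begin{document}

\title[Robin Eigenvalue Comparison by Truncation]{Robin Eigenvalue Comparison for the $p$-Laplacian by Truncation along Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short variational proof of the two comparison theorems of X.~Li and K.~Wang for the first Robin eigenvalue of the $p$-Laplacian: the theorem of Cheng type and the sharp inradius estimate. It covers all $1<p<\infty$, both signs of the Robin parameter, and the equality cases. For a positive parameter we truncate a test function along each geodesic and average over the truncation point. For a negative parameter we compare positive integrands. Picone's identity, Barta's inequality and the analysis of the model differential equation are not needed, and nothing is differentiated across the cut locus.
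\end{abstract}

\maketitle

\section{Introduction and Main Results}

Curvature bounds control the first eigenvalue of a manifold through one-dimensional models. For the Dirichlet Laplacian, Cheng \cite{Cheng} compared geodesic balls with balls in space forms, while Li and Yau \cite{LY} and Kasue \cite{Kasue} found sharp estimates in terms of the inradius. The versions for the $p$-Laplacian are due to Matei \cite{Matei}, Takeuchi \cite{Takeuchi} and Sakurai \cite{Sakurai}. For the Robin Laplacian, Savo \cite{Savo} proved the inradius estimate, and extended to space forms a theorem of Giorgi and Smits \cite{GS} comparing a ball with its subdomains. X.~Li and K.~Wang \cite{LW} then established both kinds of comparison for the Robin $p$-Laplacian. This paper gives a simpler proof of their two main theorems.

Throughout, $1<p<\infty$, $\a\ne0$, and manifolds are connected of dimension $n\geq2$. The first Robin eigenvalue of a compact manifold $(M,g)$ with smooth boundary is
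\begin{equation}\label{rayleigh}
\l_p(M,\a)=\inf_{u\not\equiv0}\frac{\int_M|\nabla u|^p\,d\mu_g+\a\int_{\p M}|u|^p\,dA}{\int_M|u|^p\,d\mu_g}.
\end{equation}
By density, $u$ may range over $W^{1,p}$, Lipschitz or $C^1$ functions. Balls and domains whose eigenvalue we consider are accordingly understood to have smooth boundary.

Let $V(\kappa,R)$ be a ball of radius $R$ in the simply connected $n$-dimensional space form of curvature $\kappa$, where $R<\pi/\sqrt\kappa$ if $\kappa>0$. We begin with the theorem of Cheng type.

\begin{theorem}[\cite{LW}]\label{A}
Let $B=B_R(x_0)$ be a geodesic ball in a complete manifold $M^n$, and let $V=V(\kappa,R)$.
\begin{enumerate}
\item If $\Ric\ge(n-1)\kappa$ on $B$, then
\[
\l_p(B,\a)\le\l_p(V,\a)\ \text{ for }\a>0,\qquad
\l_p(B,\a)\ge\l_p(V,\a)\ \text{ for }\a<0.
\]
\item Let $\Omega\subset B$ be a smooth domain. If $R$ is less than the injectivity radius at $x_0$, and $\Sect\le\kappa$ along the minimizing geodesics from $x_0$ to points of $\Omega$, then
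\[
\l_p(\Omega,\a)\ge\l_p(V,\a)\ \text{ for }\a>0,\qquad
\l_p(\Omega,\a)\le\l_p(V,\a)\ \text{ for }\a<0.
\]
\end{enumerate}
Equality holds exactly when $B$, respectively $\Omega$, is isometric to $V$.
\end{theorem}

\begin{remark}
The hypothesis of (2) is printed in the arXiv version of \cite{LW} as $\Sect\le\kappa$ on $\Omega$. The Laplace comparison used there requires the bound all the way from $x_0$, as above, and the literal statement is false. To see this, give $\R^3$ a metric $dr^2+\psi(r)^2g_{S^2}$ with $\psi=r$ near $0$ and $\psi=r+L$ for $r\ge\frac1{10}$. The domain $\Omega=\{\frac1{10}<r<\frac9{10}\}\subset B_1(0)$ is flat, and $|\p\Omega|/|\Omega|\to\frac52$ as $L\to\infty$. For $V(0,1)$ this ratio is $3$. When $p=2$, the ratio is the derivative of the eigenvalue at $\a=0$. Hence both inequalities fail for large $L$ and small $|\a|$.
\end{remark}

For the second theorem, let $C=C_{\kappa,\Lambda}$ solve
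\[
C''+\kappa C=0,\qquad C(0)=1,\qquad C'(0)=-\Lambda,
\]
and let $Z\in(0,\infty]$ be its first positive zero. For $R\le Z$ and $w=C^{n-1}$, set
\begin{equation}\label{model}
\bar\l_p([0,R],\a)=\inf_{f\not\equiv0}\frac{\int_0^R|f'|^pw\,dt+\a w(0)|f(0)|^p}{\int_0^R|f|^pw\,dt},
\end{equation}
where $f$ is Lipschitz. This is the first eigenvalue of $(w|f'|^{p-2}f')'=-\l w|f|^{p-2}f$ with the Robin condition at $0$ and the Neumann condition at $R$.

\begin{theorem}[\cite{LW}]\label{B}
Let $M^n$ be compact, with nonempty smooth boundary and inradius $R$. Assume that $\Ric\ge(n-1)\kappa$ and that $\p M$ has mean curvature at least $(n-1)\Lambda$, where $\kappa,\Lambda\in\R$. Then
\begin{align*}
\l_p(M,\a)&\ge\bar\l_p([0,R],\a)\quad\text{for }\a>0,\\
\l_p(M,\a)&\le\bar\l_p([0,R],\a)\quad\text{for }\a<0.
\end{align*}
Equality holds exactly when $M$ is a $(\kappa,\Lambda)$-model space (Definition \ref{spaces}).
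\end{theorem}

\begin{remark}
If $\kappa=\Lambda=0$, then $\bar\l_p([0,R],\a)$ is the first Robin eigenvalue of $[0,2R]$. One inequality follows by splitting a test function at $R$, and the other by even reflection. This gives the remaining comparison stated in \cite{LW}.
\end{remark}

\begin{remark}
The proof in \cite{LW} first determines the sign of $\vp'$ and the monotonicity of $\vp'/\vp$ for the model eigenfunction $\vp$. It then transplants $\vp$ to a sub- or supersolution, crosses the cut locus by an exhaustion from \cite{Sakurai}, and applies a Barta inequality derived from Picone's identity \cite{AH}. Sub- and supersolutions also underlie \cite{Savo} and the later work \cite{DP,Silva}. Here these steps are replaced by Proposition \ref{key}, supplemented in one case by Proposition \ref{tail}. We never integrate by parts. Besides the area formula, we use only two classical inputs, both also used in \cite{LW}: comparison of volume densities before the cut locus, and existence of positive minimizers.
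\end{remark}

\begin{remark}
The closest argument we know is that of Prinari and Zagati \cite[Section 4]{PZ}. They prove the Euclidean Dirichlet inradius bound on normal segments, using a one-dimensional minimizer to compare a nonincreasing weight with a constant one. Proposition \ref{key}(1) needs no minimizer and combines two known devices. Continuation by a constant is used in \cite{Savo,LW} to compare intervals of different lengths. Writing a decreasing weight as an average of indicator functions is how Dyda and Kassmann \cite{DK} prove weighted Poincar\'e inequalities. The radial test functions go back to Cheng, and the role of log-concavity in Theorem \ref{A}(2) to Savo.
\end{remark}

Section 2 contains the one-dimensional inequalities, and Section 3 recalls integration along geodesics. Theorems \ref{A} and \ref{B} are proved in Sections 4 and 5, and the model spaces are identified in Section 6.

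\section{Comparison of One-dimensional Models}

A \emph{weight} is a bounded Borel function $w:[0,R]\to[0,\infty)$. Given $\l\in\R$, define for Lipschitz functions
\begin{align*}
Q_w(f)&=\int_0^R\big(|f'|^p-\l|f|^p\big)w\,dt+\a w(0)|f(0)|^p,\\
Q_M(u)&=\int_M\big(|\nabla u|^p-\l|u|^p\big)\,d\mu_g+\a\int_{\p M}|u|^p\,dA.
\end{align*}
We write $Q\ge0$ if $Q$ is nonnegative on all such functions. Thus $Q_M\ge0$ means $\l_p(M,\a)\ge\l$. Note that $Q_w$ is linear in $w$.

\begin{prop}\label{key}
Let $\theta\le w$ be weights with $\theta(0)=w(0)$, let $f$ be Lipschitz, and put
\[
\delta=\min|f|^p\int_0^R(w-\theta)\,dt\ge0.
\]
\begin{enumerate}
\item If $\l>0$, $Q_w\ge0$, and $\theta=\rho w$ with $\rho:[0,R]\to[0,1]$ nonincreasing, then $Q_\theta(f)\ge\l\delta$.
\item If $\l<0$, then $Q_\theta(f)\le Q_w(f)+\l\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1). For $r\in[0,R]$, apply $Q_w\ge0$ to $t\mapsto f(\min\{t,r\})$. This gives
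\[
\int_0^r\big(|f'|^p-\l|f|^p\big)w\,dt+\a w(0)|f(0)|^p\ \ge\ \l\min|f|^p\int_r^Rw\,dt.
\]
Take for $r$ the length of the initial interval $\{\rho>s\}$, and integrate over $s\in(0,1)$. Since $\int_0^1\mathbf 1_{\{\rho>s\}}\,ds=\rho$, the left side becomes $Q_\theta(f)$ and the right side becomes $\l\delta$.

(2). We have $Q_w(f)-Q_\theta(f)=\int_0^R(|f'|^p+|\l||f|^p)(w-\theta)\,dt\ge|\l|\delta$.
\end{proof}

We recall the standard fact that \eqref{rayleigh} is attained by a function that is $C^1$ and positive up to the boundary. It follows from the direct method, regularity theory, and the strong maximum principle with the boundary point lemma; see \cite{Le,Lieberman,PS}. The same holds for the regular one-dimensional problem \eqref{model} with $R<Z$.

The singular case $R=Z$ reduces to a ball. Let $\sn_\kappa$ solve $y''+\kappa y=0$, $y(0)=0$, $y'(0)=1$. Up to a constant factor, the weight is then
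\begin{equation}\label{ballweight}
w(t)=\sn_\kappa^{n-1}(R-t).
\end{equation}
For $u$ on $V=V(\kappa,R)$, let $u_\xi$ be its restriction to the radius with direction $\xi$, read from the boundary inward. Polar coordinates give $Q_V(u)\ge\int_{S^{n-1}}Q_w(u_\xi)\,d\xi$, with equality for radial $u$. So $Q_V\ge0$ if and only if $Q_w\ge0$. Hence the infimum \eqref{model} for the weight \eqref{ballweight} is $\l_p(V,\a)$, and a positive minimizer on $V$ restricts to a minimizer on almost every radius.

In all cases, therefore, \eqref{model} has a positive Lipschitz minimizer $\vp$. When $\l$ is the value of that infimum,
\begin{equation}\label{min}
Q_w\ge0,\qquad Q_w(\vp)=0,\qquad \a\l>0.
\end{equation}
The sign is seen by evaluating the quotient at $\vp$ if $\a>0$, and at a constant if $\a<0$.

The next proposition is needed only for Theorem \ref{A}(2) with $\a<0$. Since $(\log\sn_\kappa)''=-\sn_\kappa^{-2}$, the weight \eqref{ballweight} is log-concave. Thus, for $0\le s<R$,
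\begin{equation}\label{logconcave}
t\mapsto w(t+s)/w(t)\quad\text{is nonincreasing on }[0,R-s).
\end{equation}

\begin{prop}\label{tail}
Let $\a<0$, let $w$ be the weight \eqref{ballweight}, and let $\l,\vp$ be as in \eqref{min}. Put $e=|\vp'|^p+|\l|\vp^p>0$. Then
\[
\int_s^Rew\,dt\le|\a|\,w(s)\vp(s)^p\qquad(0\le s<R),
\]
with equality only for $s=0$.
\end{prop}

\begin{proof}
For $s=0$, equality is the statement $Q_w(\vp)=0$. For $s>0$, replace $\vp(t)$ on $[s,R]$ by $k\vp(t-s)$, where $k=\vp(s)/\vp(0)$. This cannot decrease $Q_w$. Using \eqref{logconcave} and then the case $s=0$, we get
\[
\int_s^Rew\,dt\le k^p\int_0^{R-s}e(t)w(t+s)\,dt
<k^p\frac{w(s)}{w(0)}\int_0^Rew\,dt=|\a|\,w(s)\vp(s)^p.\qedhere
\]
\end{proof}

\section{Integration along Geodesics}

In the setting of Theorem \ref{A}, let $S$ be the unit sphere of $T_{x_0}M$, and write $u(r,\xi)=u(\exp_{x_0}r\xi)$. Let $J(r,\xi)$ be the volume density in polar coordinates, up to and including the cut distance, and set $J=0$ beyond it. Then $d\mu_g=J\,dr\,d\xi$, and $J/\sn_\kappa^{n-1}\to1$ as $r\to0$.

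\begin{theorem}[Bishop, G\"unther; see {\cite[Section III.4]{Chavel}}]\label{BG}
\leavevmode
\begin{enumerate}
\item If $\Ric\ge(n-1)\kappa$ on $B$, then $J(\cdot,\xi)/\sn_\kappa^{n-1}$ is nonincreasing on $(0,R]$.
\item If $b\le R<\operatorname{inj}(x_0)$ and $\Sect\le\kappa$ along $\exp_{x_0}([0,b]\xi)$, then this ratio is nondecreasing on $(0,b]$.
\end{enumerate}
If either hypothesis holds on all of $B$ and $|B|=|V(\kappa,R)|$, then $B$ is isometric to $V(\kappa,R)$.
\end{theorem}

The area formula handles the boundary terms. Let $h\ge0$ be a Borel function. Each point of $\p B$ is the endpoint of a minimizing geodesic of length $R$ from $x_0$, so
\begin{equation}\label{area1}
\int_{\p B}h\,dA\le\int_Sh(R,\xi)J(R,\xi)\,d\xi.
\end{equation}
For $\Omega$ as in Theorem \ref{A}(2), call the components $I=(a,b)$ of $\{r\in(0,R):\exp_{x_0}r\xi\in\Omega\}$ the \emph{segments} in direction $\xi$. Their outer endpoints lie on $\p\Omega$. If $\nu$ is the unit normal, the radial projection $\p\Omega\setminus\{x_0\}\to S$ has Jacobian $|\langle\nu,\p_r\rangle|/J\le1/J$. Hence
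\begin{equation}\label{area2}
\int_{\p\Omega}h\,dA\ge\int_S\sum_{I=(a,b)}h(b,\xi)J(b,\xi)\,d\xi.
\end{equation}

In the setting of Theorem \ref{B}, let $d$ be the distance to $\p M$, and let $E(t,x)=\gamma_x(t)$ be the inward unit normal geodesic from $x\in\p M$. Its cut distance $\tau(x)$ is continuous, with maximum $R$. The map $E$ is a diffeomorphism from $\{0\le t<\tau(x)\}$ onto the complement of the cut locus, which is a null set. Write $d\mu_g=\theta_x(t)\,dt\,dA(x)$ in these coordinates, and set $\theta_x(t)=0$ for $t\ge\tau(x)$. Note that $\theta_x(0)=1$. We include the usual proof of the following comparison because we need its equality case.

\begin{theorem}[Heintze--Karcher \cite{HK}]\label{HK}
We have $R\le Z$, and $\theta_x/C^{n-1}$ is nonincreasing on $[0,R)$. If $\theta_x(t)=C(t)^{n-1}$ for almost every $(t,x)\in[0,R]\times\p M$, then $\tau\equiv R$ and
\begin{equation}\label{warped}
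E^*g=dt^2+C(t)^2g_{\p M}\quad\text{on }[0,R]\times\p M.
\end{equation}
\end{theorem}

\begin{proof}
On $[0,\tau(x))$ put $y=\theta_x^{1/(n-1)}$, so that $y(0)=1$ and $y'(0)\le-\Lambda$. Let $W$ be the shape operator $\nabla^2d$ of the level sets of $d$, with trace-free part $W^\circ$. The traced Riccati equation reads
\[
(n-1)y''/y=-\Ric(\gamma_x',\gamma_x')-|W^\circ|^2\le-(n-1)\kappa.
\]
So $y'C-yC'\le0$ as long as $C>0$. Thus $y/C$ is nonincreasing, and $0<y\le C$ forces $\tau\le Z$. In the equality case, continuity gives $\tau\equiv R$ and $y=C$. Then $W^\circ=0$, so $W=(C'/C)\operatorname{Id}$, which integrates to \eqref{warped}.
\end{proof}

\section{Proof of Theorem \ref{A}}

Take $w$ from \eqref{ballweight}, $\l=\l_p(V,\a)$, and $\vp$ from \eqref{min}. Isometric domains have the same eigenvalue, so in the equality statement we only have to produce the isometry.

\begin{proof}[Proof of part (1)]
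Put $\theta_\xi(t)=J(R-t,\xi)$. By Theorem \ref{BG}, $\theta_\xi/w$ is nondecreasing on $[0,R)$, with limit $1$ at $R$.

Let $\a>0$, and suppose that $\l_p(B,\a)\ge\l$. It suffices to show that $B$ is isometric to $V$. Put $\Theta=\int_S\theta_\xi\,d\xi$. By \eqref{area1}, every Lipschitz $f$ satisfies
\[
Q_\Theta(f)\ge Q_B\big(f(R-r)\big)\ge0.
\]
Taking $f=1$ shows that $c=\Theta(0)/w(0)>0$. Since $cw/\Theta$ is nonincreasing, Proposition \ref{key}(1) applies to the pair $cw\le\Theta$ and gives
\[
0=Q_{cw}(\vp)\ge\l\min\vp^p\int_0^R(\Theta-cw)\,dt.
\]
Thus $\Theta=cw$ almost everywhere, and letting $t\to R$ shows $c=|S|$. So $|B|=|V|$, and $B$ is isometric to $V$.

Let $\a<0$. For $u\in C^1(\overline B)$, put $u_\xi(t)=u(R-t,\xi)$ and $c_\xi=\theta_\xi(0)/w(0)\ge0$. Use \eqref{area1}, then Proposition \ref{key}(2) for the pair $c_\xi w\le\theta_\xi$, together with $Q_w\ge0$:
\[
Q_B(u)\ge\int_SQ_{\theta_\xi}(u_\xi)\,d\xi
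\ge|\l|\min|u|^p\int_S\int_0^R(\theta_\xi-c_\xi w)\,dt\,d\xi\ge0.
\]
Hence $\l_p(B,\a)\ge\l$. If equality holds, take for $u$ a positive minimizer. Then $\theta_\xi=c_\xi w$ almost everywhere, and letting $t\to R$ shows $c_\xi=1$ for almost every $\xi$. Again $|B|=|V|$.
\end{proof}

\begin{proof}[Proof of part (2)]
For a segment $I=(a,b)$ in direction $\xi$, put $s=R-b$ and
\[
Q_I(u)=\int_a^b\big(|\p_ru|^p-\l|u|^p\big)J\,dr+\a J(b,\xi)|u(b,\xi)|^p.
\]
Call $I$ \emph{standard} if $I=(0,R)$ and $J(\cdot,\xi)=\sn_\kappa^{n-1}$ on it. Theorem \ref{BG}(2) says that
\begin{equation}\label{gunther}
t\mapsto J(b-t,\xi)/w(t+s)\quad\text{is nonincreasing on }[0,b).
\end{equation}

Let $\a>0$. Put $\theta(t)=J(b-t,\xi)$ for $t<b-a$, and $\theta(t)=0$ otherwise. Multiplying \eqref{gunther} by \eqref{logconcave} shows that $\theta/w$ is nonincreasing. Apply Proposition \ref{key}(1) to the pair $\theta\le\frac{\theta(0)}{w(0)}w$ and to $f(t)=u(b-t,\xi)$, continued by a constant for $t\ge b-a$. We get $Q_I(u)\ge0$, strictly if $u>0$ and $I$ is not standard. By \eqref{area2},
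\begin{equation}\label{plus}
Q_\Omega(u)\ge\int_S\sum_IQ_I(u)\,d\xi\ge0
\end{equation}
for every $u\in C^1(\overline\Omega)$. Hence $\l_p(\Omega,\a)\ge\l$.

Let $\a<0$, and take $u=\vp(R-r)$. By \eqref{gunther} and Proposition \ref{tail},
\[
\int_a^be(R-r)J(r,\xi)\,dr\le\frac{J(b,\xi)}{w(s)}\int_s^Rew\,dt\le|\a|J(b,\xi)\vp(s)^p.
\]
That is, $Q_I(u)\le0$. Equality in the first step forces $a=0$ and $J=\sn_\kappa^{n-1}$ on $I$, and equality in the second forces $b=R$. So $Q_I(u)<0$ unless $I$ is standard. By \eqref{area2},
\begin{equation}\label{minus}
Q_\Omega(u)\le\int_S\sum_IQ_I(u)\,d\xi\le0.
\end{equation}
Hence $\l_p(\Omega,\a)\le\l$.

Finally, suppose that $\l_p(\Omega,\a)=\l$. Then equality holds throughout \eqref{plus} for a positive minimizer $u$, or throughout \eqref{minus}. In either case all segments are standard in almost every direction, and \eqref{area2} is an equality for $h=u^p$. Since $b=R$, replacing $h$ by $h\mathbf 1_{\{r=R\}}$ does not change the right side of \eqref{area2}. Therefore $\int_{\p\Omega\cap B}u^p\,dA=0$, and the smooth hypersurface $\p\Omega\cap B$ is empty. As $B$ is connected, $\Omega=B$. Now $J=\sn_\kappa^{n-1}$ almost everywhere, so $|B|=|V|$ and Theorem \ref{BG} gives the isometry.
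\end{proof}

\section{Proof of Theorem \ref{B}}

\begin{proof}[Proof of Theorem \ref{B}]
Take $w=C^{n-1}$, $\l=\bar\l_p([0,R],\a)$, and $\vp$ from \eqref{min}. By Theorem \ref{HK}, Proposition \ref{key} applies to each pair $\theta_x\le w$. Introduce the volume deficit
\[
D=\int_{\p M}\int_0^R(w-\theta_x)\,dt\,dA=|\p M|\int_0^Rw\,dt-|M|\ge0.
\]
For Lipschitz $u$, put $u_x(t)=u\big(\gamma_x(\min\{t,\tau(x)\})\big)$. Since $|\nabla u|\ge|\p_tu|$,
\begin{equation}\label{slice}
Q_M(u)\ge\int_{\p M}Q_{\theta_x}(u_x)\,dA,
\end{equation}
with equality when $u$ is a function of $d$.

If $\a>0$, then \eqref{slice} and Proposition \ref{key}(1) give
\[
Q_M(u)\ge\l D\min|u|^p\ge0\quad\text{for every }u.
\]
So $\l_p(M,\a)\ge\l$. If equality holds, choosing a positive minimizer $u$ shows $D=0$.

If $\a<0$, then Proposition \ref{key}(2) and $Q_w(\vp)=0$ give
\[
Q_M(\vp\circ d)=\int_{\p M}Q_{\theta_x}(\vp)\,dA\le\l D\min\vp^p\le0.
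\]
So $\l_p(M,\a)\le\l$, and equality again forces $D=0$.

Conversely, if $D=0$, then $\theta_x=w$ almost everywhere. For either sign of $\a$, \eqref{slice} then gives $Q_M\ge0$ and $Q_M(\vp\circ d)=0$, so $\l_p(M,\a)=\l$. Thus equality is equivalent to $D=0$. By Proposition \ref{rigid} below, this means that $M$ is a model space.
\end{proof}

\section{Equality Case in Theorem \ref{B}: the Model Spaces}

What remains is a geometric statement involving neither $p$ nor $\a$. The model spaces and their characterization are due to Kasue \cite{Kasue}. The proof in \cite{LW} refers to \cite{Kasue,Savo} for this step; we write it out for completeness.

\begin{definition}\label{spaces}
We call $M$ a \emph{$(\kappa,\Lambda)$-model space} if it is isometric to one of the following:
\begin{enumerate}
\item the closed ball $V(\kappa,Z)$, where $Z<\infty$;
\item $[0,2a]\times\Gamma$ with the metric $dt^2+C(t)^2g_\Gamma$, where $\Gamma$ is closed and connected, $0<a<Z$, and $C'(a)=0$;
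\item the quotient of a space as in (2) by $(t,x)\mapsto(2a-t,\sigma x)$, where $\sigma$ is a fixed-point-free isometric involution of $\Gamma$.
\end{enumerate}
\end{definition}

The condition $C'(a)=0$ implies $C(2a-t)=C(t)$. It holds for every $a$ if $\kappa=\Lambda=0$. Otherwise it holds for at most one $a\in(0,Z)$, which is called $Y_{\kappa,\Lambda}$ in \cite{LW}.

\begin{prop}\label{rigid}
Under the hypotheses of Theorem \ref{B}, $D=0$ if and only if $M$ is a $(\kappa,\Lambda)$-model space.
\end{prop}

\begin{proof}
In a space of type (1), $R=Z$ and $C(t)=\sn_\kappa(Z-t)/\sn_\kappa(Z)$. In types (2) and (3), $R=a$ and $d=\min\{t,2a-t\}$. In each case $\theta_x=C^{n-1}$ on $[0,R)$, so $D=0$.

Now let $D=0$. By Theorem \ref{HK}, $E$ maps $[0,R]\times\p M$ onto $M$ and satisfies \eqref{warped}. It restricts to a diffeomorphism of $[0,R)\times\p M$ onto $\{d<R\}$.

\emph{Case 1: $C(R)=0$.} Then $R=Z$ and $C(R-r)=k\sn_\kappa(r)$ for some $k>0$. By \eqref{warped}, $E(R,\cdot)$ sends a component $\Gamma$ of $\p M$ to a single point $q$. Hence $E(R-r,x)=\exp_q(r\xi(x))$ on $\Gamma$, where $\xi(x)=-\gamma_x'(R)$. Dividing the tangential part of \eqref{warped} by $r^2$ and letting $r\to0$, we see that $\xi$ is a local isometry from $(\Gamma,k^2g_\Gamma)$ to the unit sphere of $T_qM$. It is injective because a geodesic is determined by its velocity, and onto because its image is open and closed. So $E([0,R]\times\Gamma)$ is open and closed in $M$, and equals $M$. In polar coordinates at $q$ the metric is $dr^2+\sn_\kappa^2(r)g_{S^{n-1}}$, which is type (1).

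\emph{Case 2: $C(R)>0$.} Extend the geodesics slightly past $t=R$. Then $E$ is a diffeomorphism near each $(R,x)$. Fix $x$ and put $q=E(R,x)$. Write $\gamma_x(R+1/j)=E(t_j,y_j)$ with $t_j\le R$. A subsequence of $(t_j,y_j)$ converges to some $(R,y)$ with $E(R,y)=q$, and $y\ne x$ because $E$ is injective near $(R,x)$.

The set $\{d=R\}$ contains a hypersurface through $q$ normal to $\gamma_x'(R)$, namely the image under $E(R,\cdot)$ of a neighborhood of $x$. For any $y\ne x$ with $E(R,y)=q$, the geodesic $\gamma_y$ is a shortest path from $y$ to this hypersurface, so it meets it orthogonally. Thus $\gamma_y'(R)=-\gamma_x'(R)$. In particular $y$ is unique, and we call it $\sigma x$.

Consequently $E$ extends smoothly along geodesics to $[0,2R]\times\p M$, with
\[
E(t,x)=E(2R-t,\sigma x),
\]
and these are the only identifications that $E$ makes. The map $\sigma=E(2R,\cdot)$ is a smooth involution without fixed points. The tangential part of $E^*g$ equals $C(t)^2g_{\p M}$ for $t\le R$ and $C(2R-t)^2\sigma^*g_{\p M}$ for $t\ge R$. Matching values and first derivatives at $t=R$ shows that $\sigma$ is an isometry and $C'(R)=0$. So $M$ is the quotient of the warped product $[0,2R]\times\p M$ by $(t,x)\mapsto(2R-t,\sigma x)$. Since $M$ is connected, either $\p M$ has two components exchanged by $\sigma$, which gives type (2), or $\p M$ is connected, which gives type (3).
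\end{proof}

\end{document}
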